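\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\St}{St}

\title[Unoriented bordism of orbit spaces]{Unoriented bordism of orbit spaces\\ and invariant metrics of positive scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the unoriented Gromov--Lawson theorem for actions without reflections of all compact connected and all compact abelian Lie groups. If the space of principal orbits has dimension at least five and is non-orientable, with fundamental group $\Z_2$ and non-Spin universal covering, then there is an invariant metric of positive scalar curvature. The same holds for every finite group $G$ in dimensions greater than $|G|$. No connected sums are needed.

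The proof rests on a complete criterion for an orbifold with torus action to bound, when orbit spaces are not allowed to have mirrors. In particular, we determine the unoriented bordism groups of orbifolds without mirrors.
\end{abstract}

\maketitle

\section{Introduction}

Gromov and Lawson \cite{GL} proved that every closed simply connected non-Spin manifold of dimension at least five carries a metric of positive scalar curvature, and Stolz \cite{St} settled the Spin case. One would like to have such theorems for metrics invariant under an effective action of a compact Lie group $G$. When the identity component of $G$ is non-abelian, an invariant metric of positive scalar curvature always exists, by Lawson and Yau \cite{LY}. So the problem concerns tori, finite groups and their extensions.

Free circle actions were treated by B\'erard Bergery \cite{BB}, and cyclic groups were considered by Rosenberg and Weinberger \cite{RW}. Hanke \cite{Ha} proved an equivariant bordism principle and applied it to a class of circle actions without fixed points. Wiemeler dealt first with semi-free \cite{W1} and then with general circle actions \cite{W2}. He obtains invariant metrics on the connected sum of $2^k$ copies of the given manifold. These theorems need a description of the relevant equivariant bordism groups, usually by generators of positive scalar curvature. This has been the obstacle for tori of higher rank, for general finite groups, and at the prime two.

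In this paper we remove this obstacle in the unoriented setting. We say that a connected manifold $X$ is \emph{of unoriented type} if $\pi_1(X)=\Z_2$, $X$ is non-orientable, and its universal covering is not Spin. Equivalently, the classifying map $X\to BO$ is $2$-connected. These manifolds are to unoriented bordism what simply connected non-Spin manifolds are to oriented bordism, see \cite{RS}. We write $M_{\max}$ for the union of the principal orbits of a $G$-manifold $M$. The action is \emph{without reflections} if no element of $G$ has a fixed point component of codimension one.

\begin{theorem}\label{thm:A}
Let $G$ be a compact Lie group which is connected or abelian, and let $M$ be a closed connected effective $G$-manifold without reflections. If $M_{\max}/G$ has dimension at least five and is of unoriented type, then $M$ admits a $G$-invariant metric of positive scalar curvature.
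\end{theorem}

There is no condition on the rank of $G$ or on the normal bundles of the singular strata, and strata of codimension two are allowed.

For other groups one kind of orbit needs attention. Suppose that the identity component of $G$ is central, and consider an orbit with isotropy group $H$ and slice representation $V$. Let $N$ be the group of elements of $O(V)$ which normalize $H$ and commute with its identity component. We call the orbit \emph{rigid} if $V^H=0$ and $N/H$ is finite of odd order. Rigid orbits are isolated singular points of the orbit space, in the sense that they form zero-dimensional strata.

\begin{theorem}\label{thm:B}
The conclusion of Theorem~\ref{thm:A} holds for every compact Lie group $G$ with central identity component, provided that $M$ has no rigid orbits. This proviso is automatic if
\[\dim M/G>(2^r+2r)\,|\pi_0(G)|,\qquad r=\dim G.\]
In particular, the conclusion holds for every finite group $G$ if $\dim M>|G|$.
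\end{theorem}

The hypothesis on $M_{\max}/G$ holds, for instance, if $M_{\max}$ is simply connected and not Spin, and $G$ has two components, one of which reverses the orientation. For simply connected orbit spaces, Spin or not, a single modification at a principal orbit suffices.

\begin{cor}\label{cor:sum}
Let $G$ have central identity component, for example let $G$ be a torus. Let $M$ be a closed connected effective $G$-manifold without reflections and rigid orbits, such that $M_{\max}/G$ is simply connected of dimension $d\geq 5$. Then, for every closed $d$-manifold $P$ of unoriented type, the fiber connected sum of $M$ and $G\times P$ admits an invariant metric of positive scalar curvature. If $d$ is even and $M_{\max}/G$ is not Spin, then so does the real blow-up of $M$ along one principal orbit.
\end{cor}

We do not decide whether this modification can be omitted. Our null-bordisms are non-orientable in an essential way, and the oriented problem for tori of higher rank remains open.

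The existence of the metrics depends only on the orbit space and its singularities. We therefore allow bordisms to be orbifolds with an action of a torus $T$. Such an orbifold is called \emph{admissible} if its orbit space has no singular stratum of codimension one. Precise definitions, including that of the type of an orbit, are in Section~\ref{sec:orbit}. We write $T[n]$ for the $n$-torsion subgroup of $T$.

\begin{theorem}\label{thm:C}
Let $Y$ be a closed admissible $T$-orbifold with $\dim Y/T>0$. The following are equivalent:
\begin{enumerate}
\item For some $n\geq 1$, the quotient $Y/T[n]$ bounds an admissible orbifold with an action of $T/T[n]$.
\item $Y$ has an even number of rigid orbits of each type.
\end{enumerate}
\end{theorem}

Torus actions on manifolds have no rigid orbits (Lemma~\ref{lem:norigid}), so all their admissible orbit spaces of positive dimension bound. For the trivial torus we get an analogue of Thom's computation of unoriented bordism. One has to exclude mirrors here, since otherwise every orbifold $Y$ bounds $Y\times([-1,1]/\Z_2)$.

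\begin{cor}\label{cor:orb}
For $d>0$, the bordism group of unoriented effective $d$-orbifolds without mirrors is an $\F_2$-vector space. It has a basis indexed by the conjugacy classes of finite subgroups of $O(d)$ which contain no reflection and have finite odd index in their normalizer.
\end{cor}

An example of such a subgroup is the image in $SO(4)$ of the product of the binary icosahedral and binary octahedral groups. For earlier work on orbifold bordism, mainly oriented and rational, see Druschel \cite{Dr} and \'Angel \cite{An}.

The idea of the proof of Theorem~\ref{thm:C} is as follows. If the normal bundle of a stratum $F$ has an involution $z$, then it bounds the quotient of its product with $[-1,1]$ by $(z,-1)$. This device is familiar from orbifold bordism. It creates new singularities, so by itself it does not give an induction. We record the new singularities by line subbundles of the stable tangent bundle. The bordism theory which they generate turns out to be ordinary homology with coefficients in $\F_2$. This is proved by a dimension count, using the work of Mitchell and Priddy \cite{MP} on the Steinberg module. The original strata can then be removed one at a time, as in Conner and Floyd \cite{CF}.

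The paper has the following structure. Section~\ref{sec:inv} identifies the auxiliary bordism theory, and Section~\ref{sec:bundles} shows that normal bundles of strata bound in it. Theorem~\ref{thm:C} and Corollary~\ref{cor:orb} are proved in Section~\ref{sec:orbit}. In Section~\ref{sec:principle} we extend Hanke's bordism principle to admissible orbifolds. The existence results are deduced in Section~\ref{sec:psc}.

\section{Manifolds with commuting involutions}\label{sec:inv}

In this section we introduce the auxiliary bordism groups and compute them in the basic case. Throughout, $T$ is a torus, possibly trivial, and homology has coefficients in $\F_2$.

Let $A_l=\Z_2^l$, with standard generators $e_1,\dots,e_l$. Let $\sigma_i$ be the real character of $A_l$ which is non-trivial on $e_i$ and trivial on the other generators. Put $\sigma^l=\sigma_1\oplus\dots\oplus\sigma_l$. The group acts trivially on $\R^a$.

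\begin{definition}\label{def:theta}
Let $\Lambda$ be a compact Lie group containing $T$ as a central subgroup, and let $E$ be an orthogonal representation of $\Lambda/T$. A \emph{$(\Lambda,E)$-manifold of level $l$} consists of a compact $A_l$-manifold $F$, an $A_l$-equivariant principal $\Lambda$-bundle $R\to F$, and an equivariant stable isomorphism
\begin{equation}\label{eq:frame}
TF\oplus\R^a\cong (R\times_\Lambda E)\oplus\sigma^l\oplus\R^b,
\end{equation}
such that
\begin{equation}\label{eq:star}
\text{none of $e_1,\dots,e_l$ has a fixed point on $R/T$.}
\end{equation}
Its \emph{stabilization} is the $(\Lambda,E)$-manifold $F\times S(\sigma_{l+1})$ of level $l+1$, where $\sigma_{l+1}$ is trivialized by the outward normal. We denote by $\Theta_j(\Lambda,E)$ the colimit over $l$ of the bordism groups of closed $j$-dimensional $(\Lambda,E)$-manifolds of level $l$.
\end{definition}

Bundles satisfying \eqref{eq:star} are classified by the $A_l$-space $B_l=E\mathcal F/\Lambda$. Here $\mathcal F$ is the family of subgroups of $\Lambda\times A_l$ which meet $\Lambda$ trivially and contain no element $(t,e_i)$ with $t\in T$. The Pontryagin--Thom theorem for finite groups identifies the bordism group of level $l$ with the equivariant stable homotopy group
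\begin{equation}\label{eq:PT}
\pi^{A_l}_{j-\dim E-l}\bigl(B_l^{-E-\sigma^l}\bigr)
\end{equation}
of the Thom spectrum, see \cite[Sections 6 and 8]{GS}. Note that \eqref{eq:frame} is a condition on the tangent bundle, stabilized by trivial representations only. Both theories therefore have the same isotropy separation sequences, and on each orbit type the comparison is the classical one. Stabilization corresponds to the last map in the cofiber sequence
\begin{equation}\label{eq:cof}
S^{-\sigma_{l+1}}\longrightarrow S^0\longrightarrow S(\sigma_{l+1})_+\longrightarrow S^{1-\sigma_{l+1}},
\end{equation}
whose middle map induces restriction from $A_{l+1}$ to $A_l$.

\begin{lemma}\label{lem:kill}
The groups $\Theta_j(\Lambda,E)$ are annihilated by $2$. They vanish if $\Lambda$ has a central involution $z\notin T$ which acts trivially on $E$.
\end{lemma}
\begin{proof}
Suppose that the action on a closed $(\Lambda,E)$-manifold $F$ of level $l$ extends to $A_{l+1}$, preserving \eqref{eq:frame}, with $e_{l+1}$ acting freely on $R/T$. Then $F\times D(\sigma_{l+1})$ is a $(\Lambda,E)$-manifold of level $l+1$ whose boundary is the stabilization of $F$. For the first claim let $e_{l+1}$ interchange two copies of $F$. For the second let it act trivially on $F$ and by $z$ on $R$.
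\end{proof}

If $\Lambda$ is trivial, then \eqref{eq:star} says that the isotropy groups of $F$ lie in the family $\mathcal C_l$ of subgroups of $A_l$ containing no $e_i$. Bordism of such manifolds with an invariant map to a space, in the colimit over $l$, is the homology theory represented by
\[\Theta=\operatorname*{hocolim}_l\Theta^l,\qquad \Theta^l=\Sigma^l\bigl((E\mathcal C_l)_+\wedge S^{-\sigma^l}\bigr)^{A_l}.\]

\begin{theorem}\label{thm:HF}
The spectrum $\Theta$ is equivalent to the Eilenberg--MacLane spectrum $H\F_2$.
\end{theorem}

We use the following facts. The Tits building of $Q=\F_2^c$ has reduced homology only in degree $c-2$. This homology is the Steinberg module $\St$, which is projective over $\F_2[GL(Q)]$. By \cite{MP}, the dimension of
\[\operatorname{Hom}_{GL(Q)}\bigl(\St,H^{j-c}(BQ)\bigr)\]
is the number of admissible monomials of length exactly $c$ and degree $j$ in the Steenrod algebra $\mathcal A$. The filtration below is in the spirit of Arone and Lesh \cite{AL}.

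\begin{proof}[Proof of Theorem~\ref{thm:HF}]
We first show that $\dim H_j(\Theta)\leq\dim\mathcal A^j$.

For $I\subset\{1,\dots,l\}$ let $A_I$ be generated by the $e_i$ with $i\in I$. By smashing together the sequences \eqref{eq:cof}, we see that $\Theta^l$ is the total cofiber of the cube
\[I\longmapsto\bigl(\Sigma^\infty (E\mathcal C_l)_+\bigr)^{A_I},\]
whose maps are the restrictions. The map $\Theta^l\to\Theta^{l+1}$ is the inclusion of a face. By the equivariant Barratt--Priddy--Quillen theorem \cite{GM}, this is the cube of $K$-theory spectra $K(\mathcal S_I)$ and restriction functors. Here $\mathcal S_I$ is the groupoid, under disjoint union, of finite $A_I$-sets on which each $e_i$, $i\in I$, acts freely.

Let $\mathcal S_I^c\subset\mathcal S_I$ consist of the sets all of whose orbits have at most $2^c$ elements. These subgroupoids are preserved by restriction, so they give an exhaustive filtration of $\Theta$. Its zeroth term is the sphere spectrum, contributed by $I=\emptyset$.

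Let $c\geq1$. Let $\mathcal O_I\subset\mathcal S_I^c$ be the groupoid of sets of cardinality $2^c$, and let $\mathcal O'_I=\mathcal O_I\cap\mathcal S_I^{c-1}$ consist of the non-transitive ones. There is a map of cubes
\[\Sigma^\infty\bigl((B\mathcal O_I)_+/(B\mathcal O'_I)_+\bigr)\longrightarrow K(\mathcal S_I^c)/K(\mathcal S_I^{c-1}).\]
It is an equivalence for each $I$, because $\mathcal S_I^c$ is the free symmetric monoidal groupoid on its transitive objects.

A transitive action of $A_I$ on $2^c$ points is conjugate to an action on $Q=\F_2^c$ by translations. The normalizer of the translation group in the symmetric group is $Q\rtimes GL(Q)$. Hence the $c$-th filtration quotient of $\Theta^l$ is the homotopy orbit spectrum, under $Q\rtimes GL(Q)$, of a complex with one $|I|$-cell for each tuple $(\mu_i)_{i\in I}$ of non-zero vectors spanning $Q$. The boundary map omits one vector, and gives zero if the remaining vectors do not span.

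Up to a shift by one, this is the chain complex of a pair $(J_l,J'_l)$. Here $J_l$ is the $l$-fold join of $Q\setminus0$, and $J'_l$ is the union of the $l$-fold joins of $Q'\setminus 0$ over the proper subspaces $Q'\subset Q$. As $l\to\infty$, all non-empty joins become contractible, and $J'_\infty$ has the homology of the Tits building. In the colimit the chain complex therefore has homology $\St$, concentrated in degree $c$. So the $j$-th homology group of the $c$-th filtration quotient of $\Theta$ is
\[H_{j-c}\bigl(Q\rtimes GL(Q);\St\bigr)\cong\bigl(\St\otimes H_{j-c}(BQ)\bigr)_{GL(Q)},\]
where we have used that $\St$ is projective. Summing over $c$ and applying the result of Mitchell and Priddy gives $\dim H_j(\Theta)\leq\dim\mathcal A^j$.

Next we prove the reverse inequality. The map $EA_l\to E\mathcal C_l$ induces a map
\[\Sigma^l(BA_l)^{-\sigma^l}\longrightarrow\Theta^l.\]
By isotropy separation, its cofiber is built from the Thom spectra
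\[\Sigma^l\bigl(B(A_l/K)\bigr)^{-(\sigma^l)^K},\qquad 1\neq K\in\mathcal C_l.\]
These are $1$-connected, since $(\sigma^l)^K$ has codimension at least two. Hence $\Theta$ is connective, $H_0(\Theta)=\F_2$ is generated by a point, and the dual class $u\in H^0(\Theta)$ restricts to the Thom class of $-\sigma^l$ for every $l$.

The first $l$ Stiefel--Whitney classes of $-\sigma^l$ are algebraically independent, and $\mathcal A$ acts freely on the Thom class of $MO$. Therefore $\mathcal A$ acts freely on $u$. Together with the upper bound, this shows that $u\colon\Theta\to H\F_2$ induces an isomorphism in cohomology. Both spectra are connective and their homotopy groups are annihilated by $2$, by Lemma~\ref{lem:kill}. So $u$ is an equivalence.
\end{proof}

\section{Bordism groups of normal bundles}\label{sec:bundles}

In this section we prove the vanishing result which will be applied to the singular strata. Passing from $R$ to $R/T[n]$ defines a homomorphism
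\[\Theta_j(\Lambda,E)\longrightarrow\Theta_j(\Lambda/T[n],E),\]
where the distinguished torus on the right is $T/T[n]$.

\begin{prop}\label{prop:vanish}
Let $1\to T\to\hat W\to W\to1$ be a central extension of compact Lie groups, and let $k\geq0$. Assume that $j>0$, or that $W$ is not a finite group of odd order. Then the homomorphism
\[\Theta_j\bigl(\hat W\times O(k),\R^k\bigr)\longrightarrow\Theta_j\bigl(\hat W/T[4]\times O(k),\R^k\bigr)\]
is zero.
\end{prop}
\begin{proof}
\textbf{Case 1:} $W$ is not a finite group of odd order.

Let $T_W$ be a maximal torus of $W$, and let $S\subset W$ be the preimage of a Sylow $2$-subgroup of $N_W(T_W)/T_W$. Then $\chi(W/S)$ is odd. Moreover, $S$ has a central involution. Indeed, either $S$ is a non-trivial finite $2$-group, or the $2$-group $S/T_W$ fixes a non-zero element of $T_W[2]$. Let $\hat S\subset\hat W$ be the preimage of $S$.

We claim that every class comes from $\Theta_j(\hat S\times O(k),\R^k)$. Let $R\to F$ represent the class. The structure group of $R$ reduces to $\hat S\times O(k)$ over the total space of
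\[p\colon F'=R/(\hat S\times O(k))\longrightarrow F,\]
and the reduction satisfies \eqref{eq:star}. Consider the composition
\[F^{-TF}\longrightarrow (F')^{-p^*TF}\longrightarrow F^{-TF}\]
of the equivariant Becker--Gottlieb transfer \cite[Chapter IV]{LMS} with the projection. On the geometric fixed points of a subgroup $K\subset A_l$, it is the corresponding composition for the bundle $(F')^K\to F^K$. The fibers of this bundle are fixed point sets of a $2$-group acting on $W/S$, so they have odd Euler characteristic. Thus the composition is a $2$-local equivalence on all geometric fixed points, and hence on equivariant homotopy groups. An odd multiple of the fundamental class in $\pi_0^{A_l}(F^{-TF})$ therefore lifts to $(F')^{-p^*TF}$. The claim follows from \eqref{eq:PT} and the first part of Lemma~\ref{lem:kill}.

Since $T$ is central and divisible, the central involution of $S$ lifts to an involution $z\in\hat S$. For $s\in\hat S$ we have $[z,s]\in T$ and $[z,s]^2=[z^2,s]=1$. So $z$ becomes central in $\hat S/T[2]$, and $\Theta_j(\hat S/T[2]\times O(k),\R^k)=0$ by Lemma~\ref{lem:kill}.

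\textbf{Case 2:} $W$ is finite of odd order and $j>0$.

Put $\Lambda_k=\hat W\times O(k)$. For $k\geq 1$, let $\zeta$ be the universal vector bundle of rank $k$ over the classifying space $B_l$ of $\Lambda_k$. Its sphere bundle is the classifying space of $\Lambda_{k-1}$. As in \cite{GMTW}, there is a cofiber sequence
\[S(\zeta)^{-\zeta}\longrightarrow B_l^{-\zeta}\longrightarrow\Sigma^\infty (B_l)_+.\]
It is compatible with \eqref{eq:cof}, so it gives an exact sequence
\[\Theta_j(\Lambda_{k-1},\R^{k-1})\longrightarrow\Theta_j(\Lambda_k,\R^k)\longrightarrow\Theta_{j-k}(\Lambda_k,0).\]
The last group vanishes by Lemma~\ref{lem:kill}, applied with $z=-1\in O(k)$. Hence we may assume that $k=0$.

Since $|W|$ is odd, the isotropy groups of $F$ act on the fibers of $R$ through $T[2]$. By \eqref{eq:star}, every $e_i$ therefore acts freely on $F$. Also, $R/T[2]$ is classified by an invariant map $F\to B(\hat W/T[2])$. By Theorem~\ref{thm:HF} it remains to see that
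\[H_j\bigl(B(\hat W/T[2])\bigr)\longrightarrow H_j\bigl(B(\hat W/T[4])\bigr)\]
is zero. The left-hand group is a quotient of $H_j(B(T/T[2]))$, because $|W|$ is odd. The squaring map of a torus induces zero on the homology of its classifying space in positive degrees. This finishes the proof.
\end{proof}

\section{Bordism of orbit spaces}\label{sec:orbit}

In this section we prove Theorem~\ref{thm:C} and Corollary~\ref{cor:orb}. We begin with the definitions.

A \emph{$T$-orbifold} is a compact effective smooth orbifold $Y$, possibly with boundary, with a smooth action of $T$ which is effective on each component. By the slice theorem, applied to the frame bundle, every interior orbit has a neighborhood of the form $T\times_HV$. Here $H\subset O(V)$ is a compact group, the \emph{local group}, which acts on $T$ through a homomorphism $\rho\colon H\to T$ with finite kernel. In particular, the identity component $H_0$ is a central torus in $H$. The orbits with trivial local group form a free $T$-manifold $Y_{\max}$. Its complement is the \emph{singular set}.

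We call $Y$ \emph{admissible} if no local group contains a reflection, or a circle whose fixed subspace has codimension two.

The \emph{type} of an orbit is the isomorphism class of the triple $(H,(V^H)^\perp,d\rho)$. For a type $\tau=(L,U,\varphi)$, let $N(\tau)$ be the group of elements of $O(U)$ which normalize $L$ and commute with $L_0$, and put $W(\tau)=N(\tau)/L$. As in the introduction, an orbit of type $\tau$ is \emph{rigid} if $V^H=0$ and $W(\tau)$ is finite of odd order.

We regard $Y/T[n]$ as a $T$-orbifold by means of the isomorphism $T/T[n]\cong T$ given by the $n$-th power. We say that it is obtained from $Y$ by an \emph{isogeny}. This replaces each $\rho$ by $\rho^n$. It does not change the orbit space, the local groups, the slices, the equivariant vector bundles or the invariant metrics. Two homomorphisms $L\to T$ with the same differential have the same $|\pi_0(L)|$-th power. So after an isogeny we may assume that $\rho$ is determined by the type $\tau$, and in particular that it is invariant under $N(\tau)$.

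\begin{proof}[Proof of Theorem~\ref{thm:C}]
Put $d=\dim Y/T$. We first assume (2).

After an isogeny, rigid orbits of the same type $(L,U,\varphi)$ have isomorphic neighborhoods $T\times_LD(U)$. We join them in pairs by handles $T\times_LD(U)\times[0,1]$. This gives an admissible bordism to an orbifold without rigid orbits. So we may assume that $Y$ has none.

An \emph{$l$-structure} on $Y$ consists of equivariant real line bundles $\lambda_1,\dots,\lambda_l$ and an equivariant monomorphism
\[\lambda_1\oplus\dots\oplus\lambda_l\longrightarrow TY\oplus\R^a\]
for some $a$. Adding a trivial line bundle turns it into an $(l+1)$-structure. Let $\tilde Y$ be the fiber product of the double coverings $S(\lambda_i)$. It is an admissible $T$-orbifold with an action of $A_l$, and $Y=\tilde Y/A_l$. The pullback of $\bigoplus\lambda_i$ to $\tilde Y$ is $\sigma^l$. We call the types of the orbits of $\tilde Y$ the \emph{core types} of the structure.

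We start with the $0$-structure on $Y$, and show that, after an isogeny, $Y$ is admissibly bordant to an orbifold with a structure whose set of core types is strictly smaller. Repeating this step proves (1). At every stage $\tilde Y$ has no rigid orbits, since no new core types appear.

Choose a core type $\tau=(L,U,\varphi)$ with $\dim U$ maximal. The union $\tilde Y_\tau$ of the orbits of this type is closed, and $F=\tilde Y_\tau/T$ is a closed $A_l$-manifold of dimension $j=d-\dim U+\dim L$. Put
\[\hat W=\bigl(T\times N(\tau)\bigr)\big/\{(\rho(h)^{-1},h):h\in L\}.\]
This is the group of orthogonal $T$-equivariant automorphisms of $T\times_LU$. It is a central extension of $W(\tau)$ by $T$. There is an $A_l$-equivariant principal $\hat W$-bundle $R_0\to F$ such that a tubular neighborhood of $\tilde Y_\tau/A_l$ in $Y$ is
\[D(F)=\bigl(R_0\times_{\hat W}(T\times_LD(U))\bigr)\big/A_l.\]
We define $S(F)$ in the same way, with $S(U)$ in place of $D(U)$.

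Along $\tilde Y_\tau$ the monomorphism $\sigma^l\to T\tilde Y\oplus\R^a$ takes values in the $L$-fixed part. This part is the sum of the pullback of $TF$ and a trivial bundle. So we get an equivariant splitting $TF\oplus\R^{a'}\cong\zeta\oplus\sigma^l$, where $\zeta$ has some rank $k$. Together, $R_0$ and the frame bundle of $\zeta$ form a principal $\hat W\times O(k)$-bundle $R$, with an isomorphism as in \eqref{eq:frame}.

Conversely, any compact $A_l$-manifold $F'$ with such a bundle and an isomorphism \eqref{eq:frame} defines a $T$-orbifold $D(F')$ with an $l$-structure. We claim that $D(F')$ is admissible if and only if \eqref{eq:star} holds. It suffices to check this on the zero section. The local group over $x\in F'$ consists of the pairs $(u,\alpha)\in N(\tau)\times(A_l)_x$ such that $\alpha$ acts on the fiber of $R_0/T$ by the class of $u$. The slice is $U\oplus T_xF'$. The pairs with $\alpha=1$ form the group $L$, which contains the identity component and has no forbidden element or circle. If $\alpha\neq1$, then by \eqref{eq:frame} the $(-1)$-eigenspaces of $\alpha$ in $T_xF'$ and in $\zeta_x\oplus\sigma^l$ have the same positive dimension. So $(u,\alpha)$ acts non-trivially. It is a reflection exactly if $\alpha=e_i$ for some $i$, $\alpha$ acts trivially on $\zeta_x$, and $u=1$. This is the failure of \eqref{eq:star}, which proves the claim.

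Thus $F$ defines a class in $\Theta_j(\hat W\times O(k),\R^k)$. As $\tilde Y$ has no rigid orbits, Proposition~\ref{prop:vanish} applies. After an isogeny, and after increasing $l$, we therefore have $F=\partial F'$ in the sense of Definition~\ref{def:theta}. Attaching $D(F')$ to $Y\times[0,1]$ along $D(F)\times\{1\}$ gives an admissible bordism from $Y$ to
\[Y'=\overline{Y\setminus D(F)}\cup_{S(F)}S(F').\]
Over $D(F)$ the given $l$-structure is homotopic to the pullback of its restriction to the zero section. Hence it extends over the bordism. The core types of $S(F')$ are the types occurring in $T\times_LS(U)$. They already occur in $\tilde Y$ and differ from $\tau$. So $Y'$ has fewer core types, as required. When $L$ is trivial, $Y'$ is empty.

Now assume (1), and let $Z$ be the null-bordism. Let $\tau=(L,U,\varphi)$ be the type of a rigid orbit of $\partial Z$. The orbits of type $\tau$ form a $1$-manifold in $Z/T$, whose boundary points are the rigid orbits of type $\tau$ in $\partial Z$. Its ends converge to zero-dimensional strata in the interior. It suffices to show that an even number of ends arrives at each such stratum.

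Let $H$ and $V$ be the local group and slice there. The ends correspond to the $H$-orbits of unit vectors $v\in V$ of type $\tau$. We show that $v\mapsto-v$ acts freely on this finite set. Identify $L$ with $H_v$. Then $V=V^L\oplus U$ and $V^L=\R v\oplus\mathfrak hv$.

Suppose that $\mathfrak hv\neq0$. Then the torus $H_0$ is transitive on the unit sphere of $V^L$, so $\dim V^L=2$. Since $W(\tau)$ is finite, $H_0$ acts on $U$ through $L_0$. As $\dim H_0>\dim L_0$, some circle in $H_0$ fixes $U$, contradicting admissibility. Hence $V^L=\R v$.

If $hv=-v$ for some $h\in H$, then $h|_U\in N(\tau)$ and $h^2\in L$. Since $|W(\tau)|$ is odd, we can multiply $h$ by an element of $L$ so that it acts trivially on $U$. It is then a reflection, which is again a contradiction. This proves (2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:orb}]
A finite subgroup of $O(d)$ of finite odd index in its normalizer fixes no non-zero vector. So the subgroups in the statement are the local groups of rigid points. By Theorem~\ref{thm:C} with $T$ trivial, counting these points modulo two is a well-defined injective homomorphism on the bordism group.

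Let $L\subset O(d)$ be such a subgroup; then $d\geq2$. The orbifold $S^{d-1}/L$ bounds $D^d/L$, so it satisfies (2). Let $Z$ be the null-bordism constructed in the proof above, and consider a point of $Z$ with local group $H$ and $V^H=0$. All core types used in the construction have $\dim U<d$. So $H$ acts non-trivially on some $\lambda_i$, and $V$ contains an invariant line. The reflection in the orthogonal hyperplane centralizes $H$ and does not lie in $H$. Hence the point is not rigid. Therefore $Z\cup D^d/L$ has exactly one rigid point, and the homomorphism is surjective.
\end{proof}

\section{A bordism principle for orbifolds}\label{sec:principle}

In this section we turn admissible null-bordisms into metrics.

\begin{theorem}\label{thm:principle}
Let $Y$ be a closed connected admissible $T$-orbifold such that $X=Y_{\max}/T$ has dimension $d\geq5$ and is of unoriented type. If $Y$ bounds an admissible $T$-orbifold, then $Y$ admits an invariant metric of positive scalar curvature.
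\end{theorem}

The proof follows the plan of Hanke \cite{Ha}, including his idea of introducing and later removing singular spheres of codimension two. We use the equivariant surgery theorem \cite[Theorem 2]{Ha}. It states that, for a compact Lie group acting on a possibly non-compact manifold, invariant positive scalar curvature is preserved by equivariant surgery of codimension at least three. The metric is changed only in an arbitrarily small neighborhood of the attaching sphere.

This theorem also applies to a handle $T\times_H(D^a\times D(V))$ of a $T$-orbifold, with $\dim V\geq3$. Indeed, let $T'\subset T$ be a subtorus complementary to $\rho(H_0)$. The homomorphism $\tilde G=H\times T'\to T$, $(h,t)\mapsto\rho(h)t$, is onto and has finite kernel. The handle and its attaching region are the quotients, by this kernel, of the corresponding $\tilde G$-manifolds, and invariant metrics correspond to each other.

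We need two lemmas. The first removes a cone singularity of codimension two. For related results see \cite[Theorem 25]{Ha} and \cite{LM}.

\begin{lemma}\label{lem:cone}
Suppose that a $T$-orbifold contains $S\times(D^2/\Z_m)$, where $S=T\times S^{d-2}$ and $m\geq2$. Replace this subset by $S\times D^2$. If the original orbifold has an invariant metric $g$ of positive scalar curvature, then so does the new one.
\end{lemma}
\begin{proof}
Lift $g$ to $S\times D^2$, and write it in normal polar coordinates around $S$ as $dr^2+h_r$. As a fixed point set of $\Z_m$, $S$ is totally geodesic. So the tube of radius $r$ has one principal curvature $1/r+O(r)$, and the others are $O(r)$. Its mean curvature is $\kappa=1/r+O(r)$, and $\scal_{h_r}$ is bounded by the Gauss equation. For a positive function $q(r)$, the metric $\tilde g=q^{-1}dr^2+h_r$ satisfies
\[\scal_{\tilde g}=\scal_g+(q-1)(\scal_g-\scal_{h_r})-q'\kappa.\]
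Let $\psi(t)=\exp(-t/(1-t))$ for $t<1$ and $\psi(t)=0$ for $t\geq1$, so that $-\psi'\geq\psi$ on $[0,\infty)$. Take
\[q=1+(m^2-1)\psi(r^2/\epsilon^2).\]
For small $\epsilon$ we have $-q'\kappa\geq(q-1)/\epsilon^2$, and hence $\scal_{\tilde g}\geq\scal_g$ for $r>0$.

The distance from $S$ in the metric $\tilde g$ is $s=r/m+O(r^3)$. On the quotient by $\Z_m$ we use the coordinate $se^{im\theta}$, where $\theta$ is the polar angle. For coordinates $x_i$ on $S$ we have
\begin{gather*}
g(\partial_\theta,\partial_\theta)=r^2+O(r^4),\qquad g(\partial_\theta,\partial_i)=r^2a_i(x)+O(r^3),\\
g(\partial_i,\partial_j)=g_{ij}(x)+O(r^2).
\end{gather*}
So in the new Cartesian coordinates, $\tilde g$ differs from a smooth metric by terms of the form $s^2f$, with $f$ a smooth function of $(s,m\theta,x)$. Thus $\tilde g$ is a $C^{1,1}$-metric on the new orbifold, whose scalar curvature near $S$ has a positive lower bound almost everywhere.

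Now mollify $\tilde g$ near $S$ in the directions of $S^{d-2}\times D^2$. The resulting invariant metrics converge in $C^1$ and have bounded second derivatives. Scalar curvature is affine in the second derivatives, with coefficients depending continuously on the $1$-jet. So these metrics eventually have positive scalar curvature.
\end{proof}

The second lemma allows us to disregard the principal bundle $Y_{\max}\to X$. It uses a Cheeger deformation and the conformal change of B\'erard Bergery \cite{BB}. An invariant metric $g$ on a principal $T$-bundle over $X$ consists of a metric $\bar g$ on $X$, a family $\gamma$ of inner products on the Lie algebra of $T$, and a connection $\omega$. Let $s(g)$ be the scalar curvature of the metric $\bar g+\gamma$ on $X\times T$, formed with the trivial connection. By O'Neill's formula,
\begin{equation}\label{eq:s}
\scal_g=s(g)-\tfrac14|d\omega|^2_{\bar g,\gamma}.
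\end{equation}

\begin{lemma}\label{lem:bundle}
Let $g$ be an invariant metric on a closed $T$-orbifold $Y$ of dimension $n\geq3$. Assume that $s(g)>0$ on $Y_{\max}$, and that $\scal_g>0$ in a neighborhood of the singular set. Then $Y$ admits an invariant metric of positive scalar curvature.
\end{lemma}
\begin{proof}
Fix a flat metric $g_T$ on $T$, and give $Y\times T$ the metric $g+\epsilon^2g_T$. The action map $Y\times T\to Y$ is a Riemannian submersion onto an invariant metric $g_\epsilon$. Its fibers are flat tori. Denote their volume by $u_\epsilon^2$; this is a smooth positive invariant function on $Y$. O'Neill's formula gives
\begin{equation}\label{eq:weighted}
P_\epsilon:=\scal_{g_\epsilon}-4\,\frac{\Delta_{g_\epsilon}u_\epsilon}{u_\epsilon}\geq\scal_g,
\end{equation}
where $\Delta=\operatorname{div}\operatorname{grad}$. The difference of the two sides is the sum of the squared norms of the two O'Neill tensors. So $P_\epsilon>0$ on a neighborhood of the singular set which does not depend on $\epsilon$.

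On $Y_{\max}$ the metric $g_\epsilon$ has the same quotient metric and connection as $g$, and its fiber metric is $(\gamma^{-1}+\epsilon^{-2}g_T^{-1})^{-1}\leq\epsilon^2g_T$. Neither $u_\epsilon$ nor its Laplacian depends on $\omega$. Apply \eqref{eq:weighted} to the trivial connection, and \eqref{eq:s} to $g_\epsilon$. This shows that $P_\epsilon\geq s(g)-O(\epsilon^2)$ on compact subsets of $Y_{\max}$. Hence $P_\epsilon>0$ everywhere for small $\epsilon$.

The function $\phi=u_\epsilon^{(n-2)/(n-1)}$ satisfies
\[-\frac{4(n-1)}{n-2}\frac{\Delta\phi}{\phi}=-4\frac{\Delta u_\epsilon}{u_\epsilon}+\frac{4}{n-1}\frac{|\nabla u_\epsilon|^2}{u_\epsilon^2}.\]
So the invariant metric $\phi^{4/(n-2)}g_\epsilon$ has positive scalar curvature.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:principle}]
Let $Y=\partial Z$. After an isogeny we may assume that $\rho$ is trivial for all finite local groups of $Z$. By admissibility, $Z$ has no singular strata of codimension one, and the local groups of the strata of codimension two are rotation groups $\Z_m$. In each connected stratum of codimension two we choose an interior orbit and remove a small neighborhood $T\times(D^{d+1}/\Z_m)$ of it. This gives an orbifold $Z'$, with additional boundary components $Y_i=T\times(S^d/\Z_{m_i})$, in which every stratum of codimension two meets the boundary.

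As in the proof of \cite[Theorem 15]{Ha}, we build a neighborhood $Z_0$ of the part of the singular set outside a collar of $\partial Z'$. We do this stratum by stratum, beginning with the deepest. A handle decomposition of the orbit space of a stratum, relative to the part already built, gives handles
\[T\times_H\bigl(D^a\times D^b\times D(U)\bigr),\qquad U^H=0,\quad U\neq0,\]
attached along the part where the first coordinate lies in $S^{a-1}$. If the stratum meets $\partial Z'$, we can choose this decomposition with $b\geq1$ throughout. So $b+\dim U\geq3$ for all handles. By the surgery theorem, $\partial Z_0$ has an invariant metric of positive scalar curvature.

The closure of $Z'\setminus Z_0$ is a bordism from $\partial Z_0$ to $\partial Z'$ which is a product near its singular set. Along the part of this product which ends in $Y_i$, replace the normal factor $D^2/\Z_{m_i}$ by $D^2$. This turns $Y_i$ into $T\times S^d$, which we cap off by $T\times D^{d+1}$. It turns $\partial Z_0$ into an orbifold $Y'$, which has an invariant metric $g$ of positive scalar curvature by Lemma~\ref{lem:cone}. We now have a bordism from $Y'$ to $Y$ which is a product near its singular set.

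Remove a product neighborhood of the singular set and divide by $T$. We obtain a compact manifold $C$ of dimension $d+1\geq6$. It is a bordism, trivial along the boundary, between compact deformation retracts $X_0'\subset X'=Y'_{\max}/T$ and $X_0\subset X$. Since $X_0\to BO$ is $2$-connected, surgeries in the interior of $C$ make the pair $(C,X_0)$ $2$-connected. The usual handle cancellation \cite{GL}, \cite{RS} then shows that $X$ is obtained from $X'$ by surgeries of codimension at least three, supported in the interior of $X_0'$.

By \eqref{eq:s}, the metric $\bar g+\gamma$ on $X'\times T$ has positive scalar curvature. The equivariant surgery theorem gives an invariant metric of positive scalar curvature on $X\times T$ which agrees with it outside $X_0\times T$. Keep the quotient metric and the fiber metrics of this new metric. Combine them with a connection on $Y_{\max}\to X$ which equals the connection of $g$ near the singular set. This defines an invariant metric $g'$ on $Y$. It agrees with $g$ near the singular set, and $s(g')>0$ by \eqref{eq:s}. The theorem now follows from Lemma~\ref{lem:bundle}.
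\end{proof}

\section{Invariant metrics of positive scalar curvature}\label{sec:psc}

In this section we complete the proofs of the existence results.

Let $G$ be a compact Lie group with central identity component $T$. Put $r=\dim T$ and $n=|\pi_0(G)|$. The transfer $G\to T$, $g\mapsto g^n$, is a surjective homomorphism with finite kernel $\Gamma$. Let $M$ be a closed connected effective $G$-manifold. Isotropy groups act trivially on the tangent spaces of the orbits, so they act faithfully on the slices. Hence $Y=M/\Gamma$ is a $T$-orbifold whose local groups and slices are the isotropy groups and slices of $M$. We have $Y_{\max}/T=M_{\max}/G$, and invariant metrics on $Y$ are the same as $G$-invariant metrics on $M$.

\begin{lemma}\label{lem:norigid}
Assume that $Y$ is admissible and that $d=\dim M/G>0$. If $M$ has a rigid orbit, then its isotropy group is non-abelian and $d\leq(2^r+2r)n$.
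\end{lemma}
\begin{proof}
Let $H$ be the isotropy group, $V$ the slice and $\tau$ the type of the orbit. Decompose $V$ into irreducible summands.

Suppose that $H$ is abelian. Then $H$ lies in a product $D$ of groups $O(1)$ and $SO(2)$, one for each summand. The subgroup $D/H$ of $W(\tau)$ is finite of odd order, and it is a quotient of a product of a torus and a $2$-group. So $H=D$, which contradicts admissibility.

In general, the centralizer of $H$ in $O(V)$ lies in $N(\tau)$, so its identity component is $H_0$. It follows that the summands of $V^{H_0}$ are of real type and pairwise non-isomorphic. The central subgroup $H\cap T$ acts on each of them by $\pm1$. So $H$ acts on $V^{H_0}$ through a group of order at most $2^rn$, and $\dim V^{H_0}\leq2^rn$.

Each of the other summands has an invariant complex structure, and so contributes a separate circle to the centralizer. Hence there are at most $r$ of them. Since $H\cap T$ is central of index at most $n$ in $H$, each has complex dimension at most $n$. Therefore $d\leq\dim V\leq(2^r+2r)n$.
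\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and \ref{thm:B}]
If $G$ is connected and non-abelian, the metric is provided by Lawson and Yau \cite{LY}. In all other cases the identity component $T$ is central.

Suppose that a circle in $T$ has a fixed point component of codimension two. Then $M$ has a $G$-invariant metric of positive scalar curvature by \cite[Theorem 2.4]{W1}, which requires no further hypotheses. Otherwise $Y=M/\Gamma$ is admissible, as there are no reflections. It has no rigid orbits, either by assumption or by Lemma~\ref{lem:norigid}. By Theorem~\ref{thm:C}, some $Y/T[m]$ bounds an admissible orbifold. By Theorem~\ref{thm:principle} it carries an invariant metric of positive scalar curvature, and we pull this metric back to $M$.

Finally, the proof of the dimension bound in Lemma~\ref{lem:norigid} does not use admissibility. This gives the second assertion of Theorem~\ref{thm:B}.
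\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sum}]
The fiber connected sum has the same singular orbits as $M$. Its space of principal orbits is $(M_{\max}/G)\#P$, which is of unoriented type. The real blow-up along a principal orbit is the fiber connected sum with $G\times\R P^d$. If $d$ is even and $M_{\max}/G$ is not Spin, then $(M_{\max}/G)\#\R P^d$ is also of unoriented type. In both cases Theorem~\ref{thm:B} applies.
\end{proof}

\end{document}
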